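\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\dto}{\dashrightarrow}

\title[Scavia's counterexample by two formulas]
{Scavia's counterexample to Duncan's conjecture,\\
by two formulas and L\"uroth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia showed that the action of $G=(C_7\rtimes C_3)\times C_2$ on the
surface $w^2=x^3y+y^3z+z^3x$ is very versal for every Sylow subgroup, but is
not versal, because $\ed_\C(G)=3$. We give an elementary, self-contained
proof. Two explicit parametrizations give the first assertion, and
L\"uroth's theorem together with a parity argument gives the second.
\end{abstract}

\maketitle

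\section{Introduction}

Varieties are integral and defined over $\C$. Let a finite group $\Gamma$ act
on a variety $X$. Following \cite{DR}, we call $X$ \emph{very versal} if there
is a dominant equivariant rational map $W\dto X$ from a linear representation
$W$ of $\Gamma$. We call $X$ \emph{versal} if every $\Gamma$-torsor over a
field extension of $\C$ admits an equivariant morphism to every dense
invariant open subset of $X$. Very versal varieties, in particular linear
representations, are versal \cite[(1.1)]{DR}. The \emph{essential dimension}
$\ed_\C(\Gamma)$ is the least dimension of a faithful versal $\Gamma$-variety.

Duncan \cite{D1} conjectured that a faithful action is versal as soon as its
restrictions to the Sylow subgroups are versal. Scavia disproved this. Fix a
primitive seventh root of unity $\zeta$, and put
\begin{gather*}
 f=x^3y+y^3z+z^3x,\qquad S=\{w^2=f(x,y,z)\}\subset\P(1,1,1,2),\\
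 G=\langle\rho,\sigma,\tau:\rho^7=\sigma^3=\tau^2=[\tau,\rho]=[\tau,\sigma]=1,\
 \sigma\rho\sigma^{-1}=\rho^4\rangle,
\end{gather*}
so that $G\simeq(C_7\rtimes C_3)\times C_2$.

\begin{theorem}[Scavia \cite{S}]
The surface $S$ is a Del Pezzo surface of degree $2$, and the formulas
\begin{align*}
 \rho[x:y:z:w]&=[\zeta x:\zeta^4y:\zeta^2z:w],\\
 \sigma[x:y:z:w]&=[y:z:x:w],\\
 \tau[x:y:z:w]&=[x:y:z:-w]
\end{align*}
define a faithful action of $G$ on $S$.
\begin{enumerate}
\item The restriction of the action to every Sylow subgroup is very versal.
\item We have $\ed_\C(G)=3$. Hence the action of $G$ on $S$ is not versal.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The only earlier proof of the whole theorem that we know is Scavia's. For (1),
he finds an invariant rational curve for each Sylow subgroup and twists $S$ by
an arbitrary torsor. He then applies the unirationality theorem of Salgado,
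Testa and V\'arilly-Alvarado for degree~$2$ Del Pezzo surfaces over non-closed
fields \cite[Theorem~17]{STV}, and concludes by the twisting criterion of
Duncan and Reichstein \cite[Theorem~1.1]{DR}. Also using \cite{STV}, Gao
\cite[Proposition~3.4]{Gao} has since proved very versality for every action
on a degree~$2$ Del Pezzo surface with a fixed point off the ramification
curve. This covers $\sigma$, but neither $\rho$ nor $\tau$.

For (2), Scavia uses the classification of groups of essential dimension~$1$,
and the theorem that a group of essential dimension~$2$ with nontrivial center
embeds in $\operatorname{GL}_2(\C)$ \cite[Propositions~2.4 and~2.5]{D1}. The
pair $(S,G)$ and the bound $\ed_\C(G)>2$ appear earlier in
\cite[Example~1.9]{D2}, where the bound is deduced from the theory of
covariant dimension \cite{KS,KLS}.

\subsection*{What is new}
Our proof uses none of the results just listed.
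\begin{itemize}
\item We prove (1) directly from the definition, by writing down two dominant
equivariant maps from linear representations to $S$. No twisted surface
appears. The maps give slightly more than (1): they are equivariant for
\[
 H=\langle\rho,\sigma\rangle\simeq C_7\rtimes C_3
 \quad\text{and}\quad
 \langle\rho,\tau\rangle\simeq C_{14},
\]
respectively.
\item We prove (2) without any classification or structure theorem. It follows
from one short consequence of L\"uroth's theorem (Lemma~\ref{lem}), which also
shows that the first of the two maps is dominant.
\end{itemize}
Apart from the standard fact that linear representations are versal, only
textbook material is used, and every computation can be done by hand. The
sources of the ideas are credited where they are used.

\section{The action, and a lemma}

The polynomial $f$ is invariant, and the three formulas in the theorem satisfy
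the relations of $G$. Since $|G|=42$, every subgroup of prime order is a Sylow
subgroup, conjugate to $\langle\rho\rangle$, $\langle\sigma\rangle$ or
$\langle\tau\rangle$. So an action of $G$ is faithful as soon as
$\rho,\sigma,\tau$ all act nontrivially. This applies to $S$, and to the
representation $V=\C^3$ given by
\[
 \rho(x,y,z)=(\zeta x,\zeta^4y,\zeta^2z),\qquad
 \sigma(x,y,z)=(y,z,x),\qquad \tau=-\mathrm{id}.
\]

The quartic $f=0$ is smooth. Indeed, at a singular point we would have
$3x^2y=-z^3$, $3y^2z=-x^3$ and $3z^2x=-y^3$. Multiplying these equations gives
$xyz=0$, and then $x=y=z=0$. Hence the double cover $\pi\colon S\to\P^2=\P(V)$
is a smooth irreducible surface, and $-K_S=\pi^*\mathcal O(1)$ is ample with
self-intersection~$2$. Thus $S$ is a Del Pezzo surface of degree~$2$. Note
that a rational map to $S$ is dominant if its composite with $\pi$ is.

\begin{lemma}\label{lem}
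Let $W$ be a linear representation of $H$. Every $H$-equivariant rational map
$W\dto\P(V)$ is dominant.
\end{lemma}

\begin{proof}
The closure $Y$ of the image is irreducible and $H$-stable. The fixed points
of $\rho$ in $\P(V)$ are the three coordinate points, and $\sigma$ permutes
them cyclically. So $\rho$ acts nontrivially on $Y$, and $Y$ is not a point.

Suppose that $Y$ is a curve. It is dominated by a general line in $W$, so its
normalization is $\P^1$ by L\"uroth's theorem. The group $H$ acts on this
$\P^1$. The element $\rho$ has two fixed points there, with multipliers
$\lambda$ and $\lambda^{-1}$ of order $7$. As $\rho^4$ is conjugate to $\rho$,
we get $\lambda^4=\lambda^{\pm1}$, which is impossible.
\end{proof}

\section{Proof of (1): two formulas}

Very versality passes to subgroups and to conjugate subgroups. Every Sylow
subgroup of $G$ is conjugate to a subgroup of $H$ or of
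$\langle\rho,\tau\rangle$. So (1) follows from the next two propositions.

The first is an instance of the classical description of a degree~$2$ Del
Pezzo surface by the plane cubics through seven points (see
\cite[Chapter~8]{Dol}). Here the seven points form the $H$-orbit of $[1:1:1]$.

\begin{prop}\label{p21}
Let $H$ act on $\C^3$ by $\rho(a,b,c)=(\zeta^{-1}a,\zeta^{-4}b,\zeta^{-2}c)$
and $\sigma(a,b,c)=(b,c,a)$. Put
\begin{gather*}
 x=a^2b-c^3,\qquad y=b^2c-a^3,\qquad z=c^2a-b^3,\\
 J=3a^2b^2c^2-ab^5-bc^5-ca^5 .
\end{gather*}
Then $(a,b,c)\mapsto[x:y:z:\sqrt{-1}\,J]$ is a dominant $H$-equivariant
rational map $\C^3\dto S$.
\end{prop}

\begin{proof}
The definitions give
\[
 bxz-cy^2=aJ,\qquad by+cz=-ax,\qquad b^2x+c^2y=-a^2z .
\]
Substitute these into the identity
\[
 (bxz-cy^2)^2+xy\,(by+cz)^2=(b^2x+c^2y)(z^2x+y^3)
\]
and divide by $a^2$. The result is $J^2=-f(x,y,z)$, so the map lands in $S$.
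The element $\rho$ multiplies $x,y,z$ by $\zeta,\zeta^4,\zeta^2$, the element
$\sigma$ takes $(x,y,z)$ to $(y,z,x)$, and both fix $J$. So the map is
equivariant. It is dominant by Lemma~\ref{lem}.
\end{proof}

The second formula comes from Fermat's method for making a quartic polynomial
a square: match its first three coefficients with those of the square of a
quadratic, and solve the linear equation that remains. Geometrically, this is
the construction behind \cite[Theorem~29.4]{M} and \cite{STV}. We apply it
along lines through the points $[1:0:t^2:t^3]$ of the cuspidal curve used in
\cite{S}.

\begin{prop}\label{p14}
Let $\langle\rho,\tau\rangle$ act on $\C^2$ by $\rho(t,u)=(\zeta^4t,u)$ and
$\tau(t,u)=(-t,u)$. Put
\begin{gather*}
 \alpha=\frac{3+u}{2},\qquad \beta=\frac{3-\alpha^2}{2},\qquad
 m=t^{14}u^3,\qquad r=\frac{2\alpha\beta-1-m}{m-\beta^2},\\
 y=t^6ur,\qquad z=t^2(1+r),\qquad w=t^3(1+\alpha r+\beta r^2).
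\end{gather*}
Then $(t,u)\mapsto[1:y:z:w]$ is a dominant
$\langle\rho,\tau\rangle$-equivariant rational map $\C^2\dto S$.
\end{prop}

\begin{proof}
Since $2\alpha=3+u$ and $\alpha^2+2\beta=3$, we have
\begin{align*}
 t^{-6}\bigl(w^2-y-y^3z-z^3\bigr)
 &=(1+\alpha r+\beta r^2)^2-ur-mr^3(1+r)-(1+r)^3\\
 &=(2\alpha\beta-1-m)\,r^3-(m-\beta^2)\,r^4=0 .
\end{align*}
So the map lands in $S$.

The functions $u,\alpha,\beta,m,r$ are invariant. Thus $t\mapsto-t$ changes
only the sign of $w$, and $t\mapsto\zeta^4t$ takes $[1:y:z:w]$ to
\[
 [1:\zeta^3y:\zeta z:\zeta^5w]=[\zeta:\zeta^4y:\zeta^2z:w].
\]
So the map is equivariant.

On the line $u=0$ we have $\alpha=3/2$, $\beta=3/8$ and $m=0$. Hence $r$ is
regular there with value $-8/9$, and $(y,z)=(0,t^2/9)$. The closure of the
image of $(y,z)\colon\C^2\dto\C^2$ therefore contains the line $y=0$. This
closure is irreducible, and it is not equal to that line, because the function
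$y=t^6ur$ is not identically zero. So it is the whole plane, and the map to
$S$ is dominant.
\end{proof}

\section{Proof of (2): parity}

We use the device of passing to the leading term of an equivariant map, as
Kraft and Schwarz do in \cite[\S\S4, 5 and~10]{KS}.

\begin{prop}\label{pdom}
Every nonzero $G$-equivariant rational map $\varphi\colon V\dto V$ is
dominant.
\end{prop}

\begin{proof}
Expand $\varphi(sv)$ as a Laurent series in a scalar variable $s$, with
coefficients rational in $v$:
\[
 \varphi(sv)=s^d\varphi_0(v)+O(s^{d+1}),\qquad \varphi_0\neq0 .
\]
Equivariance under $\tau$ gives $\varphi(-sv)=-\varphi(sv)$. So $d$ is odd,
and in particular $d\ne0$. Since the action is linear, $\varphi_0$ is
equivariant. By Lemma~\ref{lem}, applied to $v\mapsto[\varphi_0(v)]$, no
nonzero homogeneous polynomial vanishes on the image of $\varphi_0$.

Let $F=\sum_jF_j$ be a nonzero polynomial on $V$, with $F_j$ homogeneous of
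degree $j$. Whenever $F_j\neq0$, the series $F_j(\varphi(sv))$ has the nonzero
leading term $s^{jd}F_j(\varphi_0(v))$. The exponents $jd$ are distinct, so
$F(\varphi(sv))\neq0$. Thus no nonzero polynomial vanishes on the image of
$\varphi$.
\end{proof}

Since $V$ is faithful and versal, $\ed_\C(G)\le3$. Conversely, let $X$ be a
faithful versal $G$-variety. Fix $v_0\in V\setminus\{0\}$. For $h\in\C(X)$,
the formula
\[
 \psi(P)=\sum_{g\in G}h(g^{-1}P)\,gv_0
\]
defines an equivariant rational map $\psi\colon X\dto V$. Distinct
automorphisms of the field $\C(X)$ are linearly independent, so we can choose
$h$ with $\psi\neq0$. Let $U\subset X$ be the dense invariant open set on
which $\psi$ is regular and nonzero.

Versality, applied to the torsor
$\operatorname{Spec}\C(V)\to\operatorname{Spec}\C(V)^G$, gives an equivariant
rational map $V\dto U$. Its composite with $\psi$ is a nonzero equivariant
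rational map $V\dto V$ that factors through $X$. By Proposition~\ref{pdom} it
is dominant, so $\dim X\ge3$.

Hence $\ed_\C(G)=3$, and the faithful $G$-surface $S$ is not versal. This
completes the proof of the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Dol} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

\bibitem{D1} A.~Duncan, \emph{Finite groups of essential dimension $2$},
Comment. Math. Helv. \textbf{88} (2013), 555--585.

\bibitem{D2} A.~Duncan, \emph{Equivariant unirationality of del Pezzo surfaces
of degree $3$ and $4$}, Eur. J. Math. \textbf{2} (2016); arXiv:1410.8434.

\bibitem{DR} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group
actions and rational points on twisted varieties}, J. Algebraic Geom.
\textbf{24} (2015), 499--530.

\bibitem{Gao} R.~Gao, \emph{Generalized Iskovskikh surfaces and unirationality
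of del Pezzo surfaces of degree $2$}, arXiv:2610.39284 (2026).

\bibitem{KLS} H.~Kraft, R.~L\"otscher and G.~W. Schwarz, \emph{Compression of
finite group actions and covariant dimension, II}, J. Algebra \textbf{322}
(2009); arXiv:0807.2016.

\bibitem{KS} H.~Kraft and G.~W. Schwarz, \emph{Compression of finite group
actions and covariant dimension}, J. Algebra \textbf{313} (2007);
arXiv:math/0609253.

\bibitem{M} Yu.~I. Manin, \emph{Cubic Forms}, 2nd ed., North-Holland, 1986.

\bibitem{STV} C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado, \emph{On the
unirationality of del Pezzo surfaces of degree two}, J. London Math. Soc.
\textbf{90} (2014); numbering as in arXiv:1304.6798.

\bibitem{S} F.~Scavia, \emph{A counterexample to a conjecture of Duncan on
versal actions}, arXiv:2607.25118 (2026).

\end{thebibliography}

\end{document}
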